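# TIME REFLECTIONS, MODULAR GROUPS AND POINCARÉ COVARIANCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunetti, Guido and Longo proved that, in space-time dimension at least three, modular groups of wedge algebras which act as boosts generate a covariant, positive energy representation of the universal covering of the Poincaré group. We give an elementary proof of this theorem. Each boost is written as a product of two time reflections. Two short geometric arguments then show that the modular unitaries satisfy the relations that hold among boosts near the identity. The proof is the same in every dimension, treats translations and Lorentz transformations together, and uses neither group cohomology nor the structure theory of half-sided modular inclusions. The Hilbert space need not be separable.

## Introduction

This paper concerns the recovery of the space-time symmetries of a quantum field theory from its local algebras and its vacuum vector.

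For Wightman fields, Bisognano and Wichmann [4] identified the modular group of a wedge algebra with the boosts of that wedge. Brunetti, Guido and Longo took this geometric action as a hypothesis, called *modular covariance*. Their main theorem [6, Theorem 2.3] derives from it a covariant, positive energy representation of the universal covering of the Poincaré group. They observe that the modular unitaries generate a central extension of the Poincaré group, and the difficulty is to split this extension. They do so with Moore's measurable cohomology, his theorem on universal topological central extensions, and the vanishing of the second cohomology of the Poincaré Lie algebra. The later accounts [10, 11] rely on the same argument in dimension at least three.

Two other approaches are related to ours. One assembles the Poincaré group from subgroups produced by half-sided modular inclusions; see the review by Borchers [5]. It rests on the structure theorem for such inclusions [16, 1]. The other, and the closest, is that of Buchholz and Summers [8], who removed Moore's theory from the parallel problem for modular *conjugations* studied in [7]; see also [12]. They work in four dimensions, where every proper orthochronous Lorentz transformation is a product of two reflections in edges of wedges, and they obtain the translations separately. They also start from the geometric action of the conjugations. Under modular covariance, that action is obtained in [11] only after the representation has been constructed.

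Here we keep the central extension of [6] and split it directly. Let $\theta_X$ denote the reflection in a spacelike hyperplane $X$. If $X$ and $Y$ meet, then $\theta_X\theta_Y$ is a boost, and modular theory provides a lift $B(X,Y)$ of it. No operator is attached to a single reflection. There are two steps.

1. The identity $B(X,Y)B(Y,Z)=B(X,Z)$ holds. The obstruction is the commutator of a lifted rotation with a lifted half-turn of the same plane, and it vanishes because the rotation has a square root.
2. With this identity, a relation among nearby reflections can be rewritten so that its hyperplanes share one more point. After at most $d$ rewritings, $d$ being the dimension, all the hyperplanes coincide and the relation is trivial.

These steps give a local homomorphism, and hence a representation of the universal covering.

Several of the tools are borrowed. The rule for three reflections in a pencil is classical [2], and presentations of orthogonal groups based on it are found in [3, 14]. The use of bisectors in the second step comes from the Cartan–Dieudonné theorem. Roots are used to remove a central factor in [8, Section 2.2]. The proof of positivity of the energy follows an idea of Wiesbrock [15, 16].

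Section 1 contains the splitting theorem, which is pure group theory. Section 2 applies it to local algebras, and Section 3 comments on the scope of the argument.

## 1. Central extensions and time reflections

Let $M$ be the Minkowski space of dimension $d\ge3$. Let $\mathcal P$ be its proper orthochronous Poincaré group, and $\sigma:\widetilde{\mathcal P}\to\mathcal P$ the universal covering.

The *wedges* are the Poincaré transforms of $W_1=\{|x_0|<x_1\}$. They form a single $\mathcal P$-orbit. The transformation $\Lambda_{W_1}(t)$ multiplies $x_0\pm x_1$ by $e^{\mp2\pi t}$ and fixes the other coordinates. For $g\in\mathcal P$ one puts $\Lambda_{gW_1}(t)=g\Lambda_{W_1}(t)g^{-1}$. The elements $\Lambda_W(t)$ are the *boosts*, and $\widetilde\Lambda_W$ denotes the one-parameter subgroup of $\widetilde{\mathcal P}$ over $\Lambda_W$.

For $t\neq0$ the fixed points of $\Lambda_W(t)$ form the *edge* of $W$. Every spacelike affine subspace of codimension two is the edge of exactly two wedges, $W$ and its causal complement $W'$, and $\Lambda_{W'}(t)=\Lambda_W(-t)$.

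**1.1 Definition.** A *boost extension* consists of a topological group $G$, a homomorphism $\pi:G\to\mathcal P$, and an element $\hat\lambda\in\pi^{-1}(\lambda)$ for each boost $\lambda$, such that:

- (i) the elements $\hat\lambda$ generate $G$ algebraically;
- (ii) for each wedge $W$, the map $t\mapsto\widehat{\Lambda_W(t)}$ is a continuous one-parameter group;
- (iii) if $g\in G$, $\lambda$ is a boost and $\mu=\pi(g)\lambda\pi(g)^{-1}$, then $g\hat\lambda g^{-1}=\hat\mu$.

By (i) and (iii), $\ker\pi$ is central in $G$.

**1.2 Theorem.** *For every boost extension there is a continuous homomorphism $\varphi:\widetilde{\mathcal P}\to G$ such that $\pi\circ\varphi=\sigma$ and $\varphi(\widetilde\Lambda_W(t))=\widehat{\Lambda_W(t)}$ for all $W$ and $t$.*

From now on *hyperplane* means spacelike affine hyperplane. We write $\theta_X$ for the orthogonal reflection in $X$, and we topologize the hyperplanes through their reflections. If $p-q$ is timelike, the points $v$ with $(v-p)^2=(v-q)^2$ form a hyperplane, the *bisector* of $p$ and $q$. Its reflection exchanges $p$ and $q$.

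Suppose that the hyperplane $Y_0$ contains the edge of $W$. Then the hyperplanes containing this edge are the $Y_t=\Lambda_W(t)Y_0$, and $\theta_{Y_0}\Lambda_W(t)\theta_{Y_0}=\Lambda_W(-t)$. (It is enough to look at $W=W_1$ and $Y_0=\{x_0=0\}$.) Hence $\theta_{Y_t}=\Lambda_W(2t)\theta_{Y_0}$, and

$$
\theta_{Y_r}\theta_{Y_s}=\Lambda_W(2r-2s),\qquad
\theta_{Y_r}\theta_{Y_s}\theta_{Y_t}=\theta_{Y_{r-s+t}}.\tag{1.1}
$$

**1.3 Lemma.** *Let $N$ be a non-empty open set of hyperplanes, and let $n=\dim\mathcal P$. There are wedges $V_1,\dots,V_n$, each with its edge contained in a member of $N$, such that*

$$(t_1,\dots,t_n)\mapsto\Lambda_{V_1}(t_1)\cdots\Lambda_{V_n}(t_n)$$

*is a local diffeomorphism at $0$. In particular the boosts generate $\mathcal P$, and the $\widetilde\Lambda_W(t)$ generate $\widetilde{\mathcal P}$.*

**Proof.** Let $A$ be the $(d+1)$-dimensional space of affine functions on $M$. The map $f\wedge g\mapsto f\nabla g-g\nabla f$ identifies $\bigwedge^2A$ with the space of infinitesimal Poincaré transformations. Indeed the $1\wedge x_\mu$ give the translations, and the $x_\mu\wedge x_\nu$ give the Lorentz generators.

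The functions whose zero set belongs to $N$ form a non-empty open subset of $A$. A generic choice of $f_0,\dots,f_d$ in this subset is a basis of $A$ with pairwise independent gradients. The $f_i\wedge f_j$ with $i<j$ then give a basis of the Lie algebra. The vector field given by $f_i\wedge f_j$ vanishes on the edge $\{f_i=f_j=0\}$, so it generates the boosts with that edge.

The inverse function theorem gives the first assertion. The second follows because both groups are connected. ∎

Fix a boost extension. By the lemma, $\pi$ is onto. If the hyperplanes $X$ and $Y$ meet, they contain a common edge, so $\theta_X\theta_Y$ is a boost by (1.1). We put

$$B(X,Y)=\widehat{\theta_X\theta_Y}.$$

This element depends only on the product $\theta_X\theta_Y$. By (ii), $B(X,X)=1$ and $B(Y,X)=B(X,Y)^{-1}$.

**1.4 Lemma.** *If the hyperplanes $X,Y,Z$ meet pairwise, then $B(X,Y)B(Y,Z)=B(X,Z)$.*

**Proof.** Suppose first that the three hyperplanes have a common point, which we take as origin. Let $L$ be a three-dimensional linear subspace containing their normals. Since $L$ contains a timelike vector, $M=L\oplus L^\perp$. Let $\varepsilon$ be $-1$ on $L$ and $1$ on $L^\perp$. Then $\varepsilon\theta_X$ is the half-turn of the Euclidean plane $L\cap X$, and so belongs to $\mathcal P$. Choose $R\in G$ over it.

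By (1.1), $\theta_Y\theta_X=\alpha^2$ for a boost $\alpha$ which maps $X$ onto $Y$, fixes $L^\perp\subset X\cap Y$ pointwise, and satisfies $\theta_X\alpha^{-1}\theta_X=\alpha$. Since $\alpha$ commutes with $\varepsilon$, conditions (ii) and (iii) give $R\hat\alpha^{-1}R^{-1}=\hat\alpha$. Thus

$$\hat\alpha R\hat\alpha^{-1}=\hat\alpha^2R=B(Y,X)R .$$

This element lies over $\varepsilon\theta_Y$. We may therefore repeat the computation with the corresponding boosts $\beta$, from $Y$ to $Z$, and $\gamma$, from $Z$ to $X$. With $k=\hat\gamma\hat\beta\hat\alpha$ we obtain

$$kRk^{-1}=B(X,Z)B(Z,Y)B(Y,X)\,R .$$

It remains to show that $k$ commutes with $R$. The transformation $\pi(k)\in\mathcal P$ preserves $X$ and fixes $L^\perp$ pointwise, so it is a rotation of the plane $L\cap X$. Let $h\in G$ lie over the rotation by half its angle. Rotations of a plane commute, so $hRh^{-1}=cR$ with $c\in\ker\pi$. Since $R^2\in\ker\pi$ is central, squaring this equation gives $c^2=1$. Since $k\in h^2\ker\pi$, we conclude that $kRk^{-1}=c^2R=R$.

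In the general case each of $X\cap Y$, $Y\cap Z$, $X\cap Z$ contains a line, because $d\geq3$. A hyperplane $T$ parallel to none of these three lines meets all three intersections. By the first case,

$$B(X,Y)B(Y,Z)=B(X,T)B(T,Y)B(Y,T)B(T,Z)=B(X,T)B(T,Z)=B(X,Z).\qquad∎$$

A *relation* of even length $m$ is a sequence of hyperplanes $(Y_1,\dots,Y_m)$ such that $\theta_{Y_1}\cdots\theta_{Y_m}=1$ and $Y_i$ meets $Y_{i+1}$ for every odd $i$. Its *defect* is

$$B(Y_1,Y_2)B(Y_3,Y_4)\cdots B(Y_{m-1},Y_m).$$

**1.5 Proposition.** *Let $m$ be even. Every hyperplane $\Sigma$ has a neighbourhood in which all relations of length $m$ have defect $1$.*

**Proof.** We prove the following statement by downward induction on $\dim F$.

> For every hyperplane $\Sigma$ and every affine subspace $F\subset\Sigma$, a relation of length $m$ has defect $1$ if its members contain $F$ and are close enough to $\Sigma$.

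The proposition is the case $F=\emptyset$, $\dim F=-1$. If $\dim F=d-1$, all members equal $\Sigma$ and the statement is clear.

Let $\dim F\le d-2$. Choose an edge $E$ with $F\subset E\subset\Sigma$, a point $q\in\Sigma\setminus E$, and a hyperplane $X\ne\Sigma$ containing $E$. Put

$$p=\theta_Xq,\qquad \Sigma^*=\theta_X\Sigma,\qquad F^*=\text{the affine span of }F\cup\{p\}.$$

Then $X$ is the bisector of $p$ and $q$. Moreover $F^*\subset\Sigma^*$ and $\dim F^*=\dim F+1$.

Let $(Y_1,\dots,Y_m)$ be a relation whose members contain $F$ and are close to $\Sigma$. Put $q_0=q$ and $q_i=\theta_{Y_i}q_{i-1}$, so that $q_m=q$. All the $q_i$ are close to $q$. Hence $p-q_i$ is timelike, and the bisector $X_i$ of $p$ and $q_i$ is close to $X$. In particular no $X_i$ is parallel to any $Y_j$. Note that $X_0=X_m=X$.

Each point $v\in Y_i$ satisfies $(v-q_{i-1})^2=(v-q_i)^2$. Therefore

$$X_{i-1}\cap Y_i=X_i\cap Y_i=:E_i .$$

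Starting from $F\subset X_0$, we see successively that every edge $E_i$ contains $F$. By (1.1) there is a hyperplane $Z_i\supset E_i$ such that

$$\theta_{Z_i}=\theta_{X_{i-1}}\theta_{Y_i}\theta_{X_i}.\tag{1.2}$$

The right-hand side maps $p\mapsto q_i\mapsto q_{i-1}\mapsto p$, so $Z_i\supset F^*$. It is also close to $\theta_X\theta_\Sigma\theta_X$, so $Z_i$ is close to $\Sigma^*$. Multiplying the equations (1.2) gives $\theta_{Z_1}\cdots\theta_{Z_m}=1$. As all the $Z_i$ contain $p$, the sequence $(Z_2,\dots,Z_m,Z_1)$ is a relation. By the induction hypothesis its defect is $1$, provided the $Y_i$ are close enough to $\Sigma$.

We compare the two defects. For odd $i$, Lemma 1.4 and (1.2) give

$$B(Y_i,Y_{i+1})=B(Y_i,X_i)B(X_i,Y_{i+1})=B(X_{i-1},Z_i)B(Z_{i+1},X_{i+1}).$$

Multiply these equations in order, and move the first factor $B(X_0,Z_1)$ to the end. With $Z_{m+1}=Z_1$, this shows that the defect of $(Y_1,\dots,Y_m)$ is conjugate to

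$$\prod_{j=2,4,\dots,m}B(Z_j,X_j)B(X_j,Z_{j+1})=\prod_{j=2,4,\dots,m}B(Z_j,Z_{j+1}),$$

where Lemma 1.4 has been used again. The last product is the defect of $(Z_2,\dots,Z_m,Z_1)$, which is $1$. ∎

We shall use the *monodromy principle* [9, Chapter II]. If a map from a neighbourhood of the identity in a connected, simply connected Lie group to any group is multiplicative near the identity, then it agrees near the identity with a homomorphism defined on the whole Lie group.

**Proof of Theorem 1.2.** Let $n=\dim\mathcal P$. By Proposition 1.5 there is a non-empty open set $N$ of hyperplanes in which all relations of length $6n$ have defect $1$. Choose $V_1,\dots,V_n$ as in Lemma 1.3, and let $Y_j\in N$ contain the edge of $V_j$. The formula

$$s\big(\Lambda_{V_1}(t_1)\cdots\Lambda_{V_n}(t_n)\big)=\widehat{\Lambda_{V_1}(t_1)}\cdots\widehat{\Lambda_{V_n}(t_n)},\qquad t_j\text{ small},$$

defines a continuous section $s$ of $\pi$ near the identity of $\mathcal P$.

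By (1.1) the $j$-th factor on the right equals $B(\Lambda_{V_j}(t_j/2)Y_j,\,Y_j)$, and both hyperplanes lie in $N$ when $t_j$ is small. So, for $g$ and $h$ near the identity, $s(g)s(h)s(gh)^{-1}$ is the defect of a relation of length $6n$ in $N$. Hence $s(g)s(h)=s(gh)$.

By the monodromy principle, $s\circ\sigma$ agrees near the identity with a homomorphism $\varphi:\widetilde{\mathcal P}\to G$, which is therefore continuous. The equalities $\pi\circ\varphi=\sigma$ and $\varphi(\widetilde\Lambda_{V_1}(t))=\widehat{\Lambda_{V_1}(t)}$ hold near the identity, hence everywhere. Finally, any wedge has the form $W=\sigma(g)V_1$, and (iii) gives

$$\varphi(\widetilde\Lambda_W(t))=\varphi(g)\,\widehat{\Lambda_{V_1}(t)}\,\varphi(g)^{-1}=\widehat{\Lambda_W(t)}.\qquad∎$$

## 2. Modular covariance and the representation of the Poincaré group

Let $\mathcal O\mapsto\mathcal A(\mathcal O)$ be a *local pre-cosheaf* on $M$. This is an inclusion preserving map from double cones to von Neumann algebras on a Hilbert space $\mathcal H$, such that the algebras of spacelike separated double cones commute. A vector $\Omega$, the vacuum, is assumed cyclic for these algebras.

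For a wedge $W$, let $\mathcal A(W)$ be the von Neumann algebra generated by the $\mathcal A(\mathcal O)$ with $\mathcal O\subset W$. Then $\mathcal A(W')\subset\mathcal A(W)'$, so $\Omega$ is cyclic and separating for $\mathcal A(W)$. The Tomita operator $S_W$ is the closure of $a\Omega\mapsto a^*\Omega$, $a\in\mathcal A(W)$, and the modular operator is $\Delta_W=S_W^*S_W$. We recall from [13, Chapter 10] that $\Delta_W^{it}\Omega=\Omega$, and that the Tomita and modular operators of the commutant $\mathcal A(W)'$ are $S_W^*$ and $\Delta_W^{-1}$.

We say that a unitary $u$ *implements* $g\in\mathcal P$ if $u\Omega=\Omega$ and $u\mathcal A(\mathcal O)u^*=\mathcal A(g\mathcal O)$ for all double cones $\mathcal O$. In that case $u\mathcal A(W)u^*=\mathcal A(gW)$, and therefore

$$u\Delta_Wu^*=\Delta_{gW}.\tag{2.1}$$

**2.1 Assumption (modular covariance).** *For every wedge $W$ and every real $t$, the unitary $\Delta_W^{it}$ implements $\Lambda_W(t)$.*

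The next statement is the only part of essential duality [6, Proposition 2.2] that we need.

**2.2 Proposition.** *Under Assumption 2.1, $\Delta_{W'}=\Delta_W^{-1}$.*

**Proof.** By locality, $S_{W'}\subset S_W^*$. It suffices to show that $D=\mathcal A(W')\Omega$ is a core for $S_W^*$, for then $S_{W'}=S_W^*$.

The graph norm of $S_W^*$ is $\|C\xi\|$, where $C=(1+\Delta_W^{-1})^{1/2}$. So we must show that $CD$ is dense. Since $\Lambda_W(t)W'=W'$, the unitaries $\Delta_W^{it}$ preserve $D$, and hence also $\overline{CD}$. This closed subspace is then invariant under all bounded functions of $\Delta_W$, in particular under $C^{-1}$. It therefore contains $D$, which is dense. ∎

**2.3 Theorem (Brunetti, Guido, Longo).** *Let $\mathcal A$ be a local pre-cosheaf on $M$, $\dim M>2$, satisfying Assumption 2.1. There is a unique unitary representation $U$ of $\widetilde{\mathcal P}$ such that*

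$$U(\widetilde\Lambda_W(t))=\Delta_W^{it}\qquad\text{for all wedges }W\text{ and all }t\in\mathbb R .$$

*It is strongly continuous, has positive energy, and satisfies*

$$U(g)\Omega=\Omega,\qquad U(g)\mathcal A(\mathcal O)U(g)^*=\mathcal A(\sigma(g)\mathcal O)$$

*for all $g\in\widetilde{\mathcal P}$ and all double cones $\mathcal O$.*

**Proof.** A boost different from the identity determines its edge. It therefore has exactly two descriptions, $\Lambda_W(t)$ and $\Lambda_{W'}(-t)$. By Proposition 2.2, the element

$$\widehat{\Lambda_W(t)}=\big(\Delta_W^{it},\Lambda_W(t)\big)\in\mathcal U(\mathcal H)\times\mathcal P$$

depends only on the boost. Here $\mathcal U(\mathcal H)$ is the unitary group with the strong topology. Let $G$ be the subgroup generated by these elements, and let $\pi$ be the projection to $\mathcal P$.

Conditions (i) and (ii) of Definition 1.1 are clear. For every $(u,g)\in G$ the unitary $u$ implements $g$, because this holds for the generators. So (2.1) gives condition (iii).

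Theorem 1.2 now provides a continuous homomorphism $g\mapsto(U(g),\sigma(g))$ from $\widetilde{\mathcal P}$ to $G$, with $U(\widetilde\Lambda_W(t))=\Delta_W^{it}$. Thus $U$ is a strongly continuous representation, and $U(g)$ implements $\sigma(g)$. It is unique because the $\widetilde\Lambda_W(t)$ generate $\widetilde{\mathcal P}$. Positivity of the energy is the next proposition. ∎

**2.4 Proposition.** *For every future lightlike vector $\ell$, the translation group $U(s\ell)=e^{isP}$ has generator $P\geq0$. Hence the energy-momentum spectrum lies in the closed forward light cone.*

**Proof.** By Lorentz conjugation we may take $\ell=(1,1,0,\dots,0)$. Put $W=W_1$ and $V=W_1+\ell$. Then $V\subset W$ and $\Lambda_W(t)\ell=e^{-2\pi t}\ell$. By (2.1) and the group law,

$$\Delta_V^{it}=e^{iP}\Delta_W^{it}e^{-iP}=e^{i(1-e^{-2\pi t})P}\Delta_W^{it}.$$

Let $\xi$ be a smooth vector for $U$. It lies in the domains of the three generators involved, and differentiation at $t=0$ gives

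$$2\pi P\xi=(\log\Delta_V)\xi-(\log\Delta_W)\xi.\tag{2.2}$$

For $r>0$, completing the square yields

$$\langle\xi,(\Delta_W+r)^{-1}\xi\rangle=\sup_{\eta\in D(S_W)}\Big(2\operatorname{Re}\langle\xi,\eta\rangle-\|S_W\eta\|^2-r\|\eta\|^2\Big),$$

and likewise for $V$. Since $S_V\subset S_W$, it follows that $(\Delta_V+r)^{-1}\le(\Delta_W+r)^{-1}$. Now use

$$\log a=\int_0^\infty\Big(\frac1{1+r}-\frac1{a+r}\Big)\,dr,\qquad a>0 .$$

For each $a$ the integrand has constant sign, and $\xi$ lies in the domains of both logarithms. So Fubini's theorem applies to the spectral integrals, and (2.2) gives

$$2\pi\langle\xi,P\xi\rangle=\int_0^\infty\Big\langle\xi,\big[(\Delta_W+r)^{-1}-(\Delta_V+r)^{-1}\big]\xi\Big\rangle\,dr\ \ge\ 0 .$$

The smooth vectors form a core for $P$, so $P\geq0$. The last assertion follows because the closed forward cone is the intersection of the half-spaces $\{p:p\cdot\ell\ge0\}$ over all future lightlike $\ell$. ∎

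## 3. Concluding comments

The Hilbert space is assumed separable in [6], as Moore's theory requires. Separability plays no role above. Also, the cyclicity of $\Omega$ was used only for wedge algebras, a point already noted in [11].

Since $G$ was defined inside $\mathcal U(\mathcal H)\times\mathcal P$, the projection $\pi$ exists whether or not $\mathcal P$ acts faithfully on the family of local algebras. The case distinction of [6, Lemma 2.5] is therefore not needed.

Theorem 1.2 does not replace the general result of [6] on weak Lie extensions of perfect Lie groups. It exploits condition (iii) of Definition 1.1, which modular theory supplies at no cost and which is not among the hypotheses of that result.

In the two main steps, the assumption $d\ge3$ enters only through Lemma 1.4, which needs a spatial plane to rotate. For $d=2$ group theory alone does not prevent the lifted translations from generating a Heisenberg group. Guido [10] excludes this by positivity of the energy.
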